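\documentclass[aps,preprint,nofootinbib,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Minimax-optimal emulator for stellar core-collapse gravitational waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a fast emulator for rotating core-collapse gravitational waves and prove that its worst-case error is optimal up to a constant factor. The error is the expected loss in log Bayes factor on a signal outside the training catalogue. For waveforms that depend smoothly on $d\ge2$ arbitrarily distributed parameters, we determine the order of the smallest achievable loss for every catalogue size $N$, signal amplitude $\rho$ and signal length. Just beyond $\rho=N^{1/d}$, and for $d\geq3$, the emulator loses $O(\log(1+\rho^d/N))$, whereas the catalogue used as a template bank can lose of order $\rho^2N^{-2/d}$. No generative network, conditional or not, improves on the emulator's rate. Convex physical constraints, such as a non-negative strain before bounce, hold for every generated signal. The results are analytical, and no numerical experiments are reported.
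\end{abstract}

\maketitle

\section{Introduction}

Equation~(\ref{eq:gen}) is the rule by which our emulator makes a new core-collapse waveform:
\begin{equation}\label{eq:gen}
h=\Pi\Big[a+\sum_{r=1}^{k}u_r\big(b_{m_r}(a)-a\big)+\epsilon\sqrt{4^{l}-1}\,\xi\Big].
\end{equation}
Here $a$ is a catalogue waveform, the $b_{m_r}(a)$ are randomly chosen neighbours of it, $u_r$ and $\xi$ are Gaussian, and $\Pi$ enforces physical constraints. One neighbour is used on average, so the bracket costs $O(n)$ operations for a signal with $n$ samples. Training amounts to computing and sorting distances. We prove that a mixture of these draws with the catalogue is as accurate, in the worst case and up to a constant factor, as any emulator trained on the same number of simulations.

A Galactic supernova is a realistic target for ground-based detectors \cite{gossan}, but its waveform is expensive to simulate. Analyses therefore start from fixed catalogues, such as that of Richers \textit{et al.}~\cite{richers}. Catalogues have been used directly as template banks \cite{abdikamalov}, compressed into principal components \cite{heng,roever,engels}, and fitted by phenomenological models with a few parameters \cite{pastor,villegas,avila}.

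Eccleston and Edwards \cite{ee} trained a deep convolutional generative adversarial network (DCGAN) on the Richers catalogue. It captures the collapse, bounce and ringdown. They also report that some of its signals are negative before bounce, and that its marginal distributions look Gaussian where the real ones are skewed or multimodal. Its pointwise Jensen-Shannon divergence at bounce is 0.149. None of the models above comes with a bound on the error it makes on a new signal.

The closest guarantees come from statistics. Goldfeld \textit{et al.}~\cite{goldfeld} studied the convergence of a sample to its population after both are blurred by Gaussian noise. Luo \textit{et al.}~\cite{luo} added a Gaussian pseudo-count to the sample. In our notation, they proved that the minimax Kullback-Leibler risk is of order $\rho^d/N$ for populations in a $d$-dimensional \emph{linear} subspace when $\rho^d\le N$. Smooth manifolds can be located \cite{aamari}, and covered by diffusion models \cite{shen}, more finely than the spacing of the sample. Wasserstein GANs attain the optimal rate for smooth images of a uniform distribution \cite{stephanovitch}, but in metrics that do not control the Bayes factor.

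In this article we find the minimax Kullback-Leibler risk for \emph{curved} waveform families at \emph{all} amplitudes $\rho\ge1$. This includes $\rho^d>N$, where the detector resolves the gaps between simulations and an emulator is most needed. The family may intersect itself or degenerate, and its parameters may have any distribution. The bounds have no spare logarithms, and their constants do not depend on $n$. To our knowledge this rate, and an explicit generator that attains it, are new. The idea of generating data from neighbours is borrowed from SMOTE \cite{smote}, its affine variant \cite{loras} and manifold Parzen windows \cite{parzen}.

Section~\ref{sec:primer} introduces the loss, Section~\ref{sec:data} states our assumptions on the training set, and Section~\ref{sec:arch} specifies the emulator. The results and their proofs are in Section~\ref{sec:results}. We discuss uses and limitations in Section~\ref{sec:end}.

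\section{Emulators and Bayes factors}\label{sec:primer}

\subsection{Loss in log Bayes factor}

We work with whitened data,
\begin{equation*}
x=\rho h+z,\qquad z\sim\mathcal N(0,I_n),
\end{equation*}
where $h\in\mathbb R^n$ is the waveform and $\rho\ge1$ sets the amplitude. The Euclidean norm $|\cdot|$ is then the noise-weighted norm. Let $\phi_h$ be the density of $x$ given $h$. If $h$ comes from a population $P$, the data have density $p=\int\phi_h\,P(dh)$, and the Bayes factor for signal against noise is $p/\phi_0$.

An emulator is any rule, possibly random, that turns a catalogue into a distribution $Q$ of waveforms. It gives the density $q=\int\phi_h\,Q(dh)$ and the Bayes factor $q/\phi_0$. The mean log Bayes factor lost by using $Q$ in place of $P$ is
\begin{equation*}
\E_{x\sim p}\log\frac{p(x)/\phi_0(x)}{q(x)/\phi_0(x)}=\KL(p\|q).
\end{equation*}
The \emph{risk} is the average of this loss over catalogues of $N$ independent draws from $P$.

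This loss controls the Jensen-Shannon divergence (JSD) of the whole noisy time series. The JSD is the minimum over densities $g$ of $\frac12\KL(p\|g)+\frac12\KL(q\|g)$, and taking $g=q$ gives $\mathrm{JSD}\le\frac12\KL(p\|q)$. The JSD of any single sample, or any other statistic of $x$, is no larger.

\subsection{Useful inequalities}

For any event $E$ and $t\ge0$, the variational formula for $\KL$ applied to $t\mathbf 1_E$ gives
\begin{equation}\label{eq:dv}
\KL(p\|q)\ge t\,p(E)-\ee^{t}q(E).
\end{equation}
In the other direction, for any waveform $h$,
\begin{equation}\label{eq:mass}
\KL(\phi_h\|q)\le-\log Z,\qquad Z=\int \ee^{-\rho^2|g-h|^2/2}\,Q(dg).
\end{equation}
Indeed, at $x=\rho h+z$ the ratio $q/\phi_h$ is $Z$ times the mean of $\ee^{\rho\langle z,g-h\rangle}$ under the probability measure $Z^{-1}\ee^{-\rho^2|g-h|^2/2}Q(dg)$. By Jensen's inequality, $\log(q/\phi_h)$ is at least $\log Z$ plus a linear function of $z$, which has mean zero.

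We will also use the function
\begin{equation*}
\psi(u)=n\log(1+u/n).
\end{equation*}
It is increasing and subadditive, with $\psi(u)\le u$ and $\psi(\lambda u)\le\lambda\psi(u)$ for $\lambda\ge1$.

\section{Training set}\label{sec:data}

The training set we have in mind is the Richers catalogue as prepared in \cite{ee}, with $N=1684$ signals of length $n=256$. Its waveforms depend on two rotation parameters, the equation of state and the electron capture rates. We model this by $h=f(\theta)$ with $\theta\in[0,1]^d$, and write $\|\cdot\|$ for the maximum norm on parameters.

Fix $d\ge2$ and a smoothness $s>1$, and let $\nu=\lceil s\rceil-1$. We assume that $f$ and its derivatives up to order $\nu$ have operator norm at most 1, and that
\begin{equation*}
\|D^\nu f(\theta)-D^\nu f(\theta')\|_{\rm op}\le\|\theta-\theta'\|^{s-\nu}.
\end{equation*}
The overall scale is absorbed in $\rho$, which thus bounds the signal-to-noise ratio of the waveform and of its parameter derivatives. We use three consequences:
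\begin{itemize}
\item $f$ is 1-Lipschitz;
\item $Df$ is H\"older with constant 1 and exponent $\gamma=\min(s-1,1)$;
\item on a cube of side $\delta$, $f$ is within $\delta^s$ of a polynomial of degree at most $\nu$.
\end{itemize}

Let $\mathcal P$ be the class of laws of $f(\theta)$, where $f$ is any such map and $\theta$ has \emph{any} distribution on $[0,1]^d$. Skewed, multimodal and discrete populations are all included. We do not require $f$ to be injective or $Df$ to have full rank. The stochastic part of the signal is added in Section~\ref{sec:convection}.

\section{Emulator architecture}\label{sec:arch}

\subsection{Template bank}

Put $\epsilon=1/\rho$, the distance that corresponds to one unit of noise. Scan the catalogue $h_1,\dots,h_N$, keeping a waveform if it is farther than $\epsilon$ from all those already kept. This gives a bank $\mathcal B$ of size $B\le N$. Every catalogue waveform is within $\epsilon$ of a bank member. For $a\in\mathcal B$, let $b_m(a)$ be the $m$th nearest other member, with ties broken by catalogue order. We call $m$ its rank, and set $b_m(a)=a$ if $m\ge B$.

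\subsection{Generator}

For $a\in\mathcal B$, let $Q_a$ be the law of Equation~(\ref{eq:gen}) with the independent inputs of Table~\ref{tab:gen}, and let $q_a$ be the corresponding data density. The emulator is
\begin{equation}\label{eq:Q}
Q=\frac{1}{N+wB}\Big(\sum_{i=1}^N\delta_{h_i}+w\sum_{a\in\mathcal B}Q_a\Big),
\end{equation}
where $\delta_h$ is a point mass and $w>0$ is fixed. This is a version of Laplace's add-one rule, with a pseudo-count $w$ for each template that the detector can distinguish. A larger $w$ gives a larger share of new waveforms.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline
Input & Role & Distribution\\
\hline
$k=0,1,\dots$ & number of neighbours & $2^{-k-1}$\\
$m_r=1,2,\dots$ & rank of neighbour $r$ & $1/[m_r(m_r+1)]$\\
$u_r$ & coefficient & $\mathcal N(0,1)$\\
$l=0,1,\dots$ & size of isotropic term & $7\cdot8^{-l-1}$\\
$\xi$ & direction of isotropic term & $\mathcal N(0,I_n)$\\
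\hline
\end{tabular}
\caption{Random inputs of the generator. The isotropic term vanishes with probability $7/8$.}
\label{tab:gen}
\end{table}

\subsection{Other specifications}

The map $\Pi$ is the nearest-point projection onto a closed convex set $\mathcal H$ that contains the population. With no side information, $\mathcal H=\mathbb R^n$. Whitening is linear, so $\mathcal H$ can impose a non-negative strain before bounce, an amplitude envelope, and bounds on second differences in time. For these constraints $\Pi$ is a quadratic program. Every output of $Q$ lies in $\mathcal H$.

The emulator uses only the whitened signals $\rho h_i$ at a reference distance. It does not need $d$, $s$ or the parameters $\theta_i$. Training on the Richers catalogue takes at most $1.5\times10^6$ distance evaluations.

\section{Results}\label{sec:results}

Throughout, $c$ and $C$ are positive constants that depend only on $d$, $s$ and $w$, and may change from line to line. Define
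\begin{equation}\label{eq:rate}
R=\log\Big(1+\frac{\rho^d}{N}\Big)+A,\qquad
A=\max_{1\le M\le\min(N,\rho^d)}\frac MN\,\psi\big(\rho^2M^{-2s/d}\big),
\end{equation}
where $M$ is real. The first term is the cost of not knowing the weight of each part of the waveform family. The second is the cost of not knowing its shape between simulations.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $s>1$, $n\ge d$, $N\ge1$ and $\rho\ge1$.
\begin{enumerate}
\item[(a)] For every $P\in\mathcal P$, the emulator (\ref{eq:Q}) has risk at most $CR$.
\item[(b)] Every emulator has risk at least $cR$ for some $P\in\mathcal P$. This remains true if it is given $d$, $s$, $\rho$ and the parameters $\theta_i$ of all the simulations.
\end{enumerate}
\end{theorem}

If $\rho^d\le N$, then $\psi(u)\le u$ and $M\le\rho^d$ give
\begin{equation}\label{eq:small}
A\le\max_M\rho^2M^{1-2/d}/N\le\rho^d/N.
\end{equation}
So $R$ is of order $\rho^d/N$, and the rate found in \cite{luo} for flat families extends to curved ones. If $\rho^d\ge N$, then
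\begin{equation*}
R\le\log(1+\rho^d/N)+\rho^2N^{-\min(1,\,2s/d)},
\end{equation*}
and this is the order of $R$ when $n\ge\rho^2$. The loss is therefore only logarithmic throughout the range
\begin{equation}\label{eq:window}
N^{1/d}\le\rho\le N^{\min(1/2,\,s/d)}.
\end{equation}

\subsection{Comparing distributions}

We first compare this with two standard signal models.

\begin{proposition}\label{prop:base}
(a) For some $P\in\mathcal P$, every $Q$ supported on the catalogue has
$\KL(p\|q)\ge\rho^2N^{-2/d}/(1024d)-2^{d/2}$.

(b) For some $P\in\mathcal P$, every Gaussian $Q$ has $\KL(p\|q)\ge\frac12\log(1+\rho^2/4)-\log2$, whatever the value of $N$.
\end{proposition}

\begin{proof}
(a) Take $\theta$ uniform and $f(\theta)=\theta/\sqrt d$ in the first $d$ coordinates, and consider only those coordinates. Put $\Delta=\rho N^{-1/d}/(4\sqrt d)$. Balls of radius $\Delta$ about the $N$ points $\rho h_i$ hold at most half of the population. Let $E$ be the event that $x$ is at least $\Delta/2$ from all these points. If $\Delta^2\ge8d$, Markov's inequality gives $p(E)\ge1/4$. Since $\E\,\ee^{|z|^2/4}=2^{d/2}$, we also have $q(E)\le2^{d/2}\ee^{-\Delta^2/16}$. Now use (\ref{eq:dv}) with $t=\Delta^2/16$. If $\Delta^2<8d$, the claimed bound is negative.

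(b) Let the first coordinate of $h$ be $\pm1/2$ with equal probability and the others be zero. The first coordinate of $x$ has entropy at most $\frac12\log(2\pi\ee)+\log2$. Its cross-entropy with any Gaussian is at least $\frac12\log[2\pi\ee(1+\rho^2/4)]$.
\end{proof}

For $d\ge3$, the emulator thus turns a polynomial loss into a logarithmic one in the range (\ref{eq:window}). For example, with $d=4$, $s=2$ and $\rho=\sqrt N$, it loses $O(\log N)$ while any weighting of the catalogue can lose of order $\sqrt N$. In general, $\rho^{\max(2,d/s)}$ simulations are enough to hold the loss to $O(\log\rho)$. The catalogue alone needs at least of order $\rho^d/(\log\rho)^{d/2}$. A Gaussian model, such as principal components with Gaussian coefficients, has a loss that need not vanish as $N$ grows.

The diagnostic used in \cite{ee} is the JSD between the noise-free catalogue and emulator histograms at each time index. The JSD is convex in each argument and at most one bit. For (\ref{eq:Q}) it is therefore at most $wB/(N+wB)\le w/(1+w)$ bits, at every time index and for any bins. With $w=0.1$ this is below 0.091, compared with 0.149 for the DCGAN at bounce. This bound holds simply because the catalogue is retained, which shows that the diagnostic rewards copying. Theorem~\ref{thm:main} is the stronger statement, since it concerns unseen signals.

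\subsection{Evaluating the emulator on held-out signals}\label{sec:upper}

We prove Theorem~\ref{thm:main}(a) by a leave-one-out argument, a technique familiar from prediction theory \cite{forster}. Take $N+1$ waveforms $h_i=f(\theta_i)$, $i=0,\dots,N$. Let $q^{(i)}$ be the data density of the emulator trained without $h_i$, and let $B_i$ be the size of its bank. Define
\begin{equation*}
\ell_i=\E_{x\sim\phi_{h_i}}\log\Big(1+\frac{\phi_{h_i}}{(N+wB_i)q^{(i)}}\Big),\qquad
\mathcal L=\frac1{N+1}\sum_{i=0}^N\Big[\log\Big(1+\frac{wB_i}N\Big)+\ell_i\Big].
\end{equation*}

\begin{lemma}\label{lem:loo}
Let $\bar p=(N+1)^{-1}\sum_i\phi_{h_i}$. Then
\begin{equation}\label{eq:loo}
\frac1{N+1}\sum_{i=0}^N\E_{x\sim\phi_{h_i}}\log\frac{\bar p}{q^{(i)}}\le\mathcal L .
\end{equation}
If the $h_i$ are independent draws from $P$, the risk is at most $\E\mathcal L$.
\end{lemma}

\begin{proof}
By (\ref{eq:Q}), $(N+1)\bar p\le\phi_{h_i}+(N+wB_i)q^{(i)}$, which gives (\ref{eq:loo}). By symmetry, the risk is the mean of the left side of (\ref{eq:loo}) with $p$ in place of $\bar p$. That replacement subtracts $\KL(\bar p\|p)\ge0$.
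\end{proof}

We will show that $\mathcal L\le CR$ for \emph{every} list $\theta_0,\dots,\theta_N$. The held-out bound (\ref{eq:loo}) therefore also applies to catalogues laid out on a grid. The next lemma gives the cost of a waveform that is nearly a combination of templates.

\begin{lemma}\label{lem:cost}
Let $h\in\mathcal H$ and $h=a+\sum_{r=1}^k\alpha_r(b_r-a)+\zeta$, where $a\in\mathcal B$. Suppose each $b_r$ is another bank member, of rank at most $m$ and within $\Delta$ of $a$. Then
\begin{equation*}
\KL(\phi_h\|q_a)\le1+k\log(4m^2)+\frac k2\log(1+\rho^2\Delta^2)+\frac12\sum_r\alpha_r^2+4\psi(\rho^2|\zeta|^2).
\end{equation*}
\end{lemma}

\begin{proof}
We apply (\ref{eq:mass}) to $Q_a$. Projection onto $\mathcal H$ does not increase distances to $h$, so we may ignore $\Pi$. Put $t=\rho^2|\zeta|^2/n$ and choose $l$ with $4^l\le1+t<4^{l+1}$. The generator picks this $k$, these neighbours and this $l$ with probability at least $\frac7{16}(4m^2)^{-k}8^{-l}$.

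Given these choices, the output is Gaussian. Let $V$ have columns $\rho(b_r-a)$, and put $\Sigma=4^lI_n+VV^{\top}$ and $y=\rho(h-a)$. The integral in (\ref{eq:mass}) for this Gaussian equals $(\det\Sigma)^{-1/2}\exp(-\frac12y^\top\Sigma^{-1}y)$. Hadamard's inequality for $I_k+4^{-l}V^\top V$ gives
\begin{equation*}
\log\det\Sigma\le n\log(1+t)+k\log(1+\rho^2\Delta^2).
\end{equation*}
Also,
\begin{equation*}
y^\top\Sigma^{-1}y=\min_u\big(|u|^2+4^{-l}|y-Vu|^2\big)\le\sum_r\alpha_r^2+\frac{4nt}{1+t}.
\end{equation*}
To finish, use $t/(1+t)\le\log(1+t)$, $l\log8\le\frac32\log(1+t)$ and $\log(16/7)<1$.
\end{proof}

We now show that most waveforms have such a representation. Partition $[0,1]^d$ into nested dyadic cubes, with side $2^{-j}$ at level $j$. Let $\kappa=\binom{\nu+d}{d}$, and let $v(\theta)\in\mathbb R^\kappa$ list the monomials of degree at most $\nu$. Call the index $i$ \emph{covered} in a dyadic cube $S\ni\theta_i$ if
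\begin{equation*}
v(\theta_i)=\sum_r\alpha_rv(\theta_{i_r}),\qquad|\alpha_r|\le2,
\end{equation*}
for at most $\kappa$ indices $i_r\ne i$ with $\theta_{i_r}\in S$. The following lemma combines the maximal volume principle \cite{goreinov}, local polynomial reproduction \cite{wendland} and the standard packing argument for porous sets.

\begin{lemma}\label{lem:pack}
The sum of $\mathrm{side}(S)^d$ over all pairs $(i,S)$ such that $\theta_i\in S$ and $i$ is not covered in $S$ is at most $C$.
\end{lemma}

\begin{proof}
Among the vectors $v(\theta_i)$ with $\theta_i\in S$, choose a basis of their span with maximal volume. By Cramer's rule, all the others have coefficients in $[-1,1]$ in this basis. So at most $\kappa$ indices are uncovered in $S$. Call $S$ \emph{bad} if there is at least one.

Next choose $\kappa$ nodes in the closed unit cube that maximise the modulus of the determinant of their vectors $v$. Every $v(\theta)$ with $\theta$ in the cube is a combination of these vectors with coefficients in $[-1,1]$. By uniform continuity there is an integer $L=L(d,\nu)$ such that the coefficients stay in $[-2,2]$ when each node is moved by at most $2^{-L}$. Rescaling preserves polynomials of degree at most $\nu$, so the same holds in every $S$.

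Suppose that every subcube of $S$ that is $L+1$ levels down contains a parameter point. Then every subcube $L$ levels down contains at least two. For any $i$, we can therefore move each node to a point with index other than $i$, so $i$ is covered. Hence each bad cube has an empty subcube $L+1$ levels down. Choose one and call it the hole.

A bad cube at least $L+1$ levels below $S$ cannot meet the hole of $S$, since it would then lie inside the hole and be empty. So a point belongs to at most $L+1$ holes, and the volumes of the holes sum to at most $L+1$. The sum in the lemma is thus at most $\kappa(L+1)2^{(L+1)d}$.
\end{proof}

Put $J=\lceil\log_2\rho\rceil$ and call the cubes of level $J$ \emph{cells}. There are $G=2^{Jd}$ cells, with $\rho^d\le G\le(2\rho)^d$, and the image of a cell has diameter at most $\epsilon$. Each cell therefore supplies at most one bank member.

Let $\delta_i$ be the smallest side $2^{-j}$, $1\le j\le J$, at which $i$ is covered, and set $\delta_i=1$ if there is none. The constant monomial and Taylor's theorem give a representation with at most $\kappa$ terms,
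\begin{equation}\label{eq:rep}
\Big|h_i-\sum_r\alpha_rh_{i_r}\Big|\le(2\kappa+1)\delta_i^s,\qquad\sum_r\alpha_r=1,\qquad|\alpha_r|\le2,\qquad|h_{i_r}-h_i|\le\delta_i .
\end{equation}
When $\delta_i=1$, any single other waveform will do. If $\delta_i>2^{-J}$, then $i$ is uncovered at side $\delta_i/2$. Lemma~\ref{lem:pack} then gives
\begin{equation}\label{eq:pack}
\sum_{i:\,\delta_i>2^{-J}}\delta_i^d\le C .
\end{equation}

It remains to bound the ranks. The emulator sees only waveforms, and distant parameters can give nearby waveforms, so the useful neighbours could be hidden among many others. The next lemma shows that this is rare. Its first half is an elementary estimate of near-critical values, in the spirit of Yomdin \cite{yomdin}.

Let $\Gamma(h,\Delta)$ be the number of cells whose image has a point within $\Delta$ of $h$. This bounds the number of bank members within $\Delta$ of $h$. Put $\omega=1/[1+d(2+1/\gamma)]$.

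\begin{lemma}\label{lem:crowd}
Let $T$ be a set of indices whose waveforms are pairwise more than $\epsilon$ apart. For every $m\ge1$,
\begin{equation*}
\#\{i\in T:\Gamma(h_i,m^\omega\epsilon)\ge m\}\le CGm^{-\omega}.
\end{equation*}
\end{lemma}

\begin{proof}
We may assume $m\le G$. Put $\lambda=m^{-\omega}$ and split $[0,1]^d$ into cubic blocks of side $\eta=1/\lceil(2/\lambda)^{1/\gamma}\rceil$. On each block, $Df$ is within $\lambda/2$ of its value $W$ at the centre. Since $\lambda^{-1-1/\gamma}\le m^{1/d}\le2\rho$, we have $1/\eta\le C\lambda^{-1/\gamma}\le C\lambda\rho$.

Call a block \emph{degenerate} if $|We|\le\lambda$ for some $e$ with $\|e\|=1$. After relabelling and a change of sign, $e_1=1$. Write points of the block, relative to its centre, as $te+y$ with $y_1=0$, $|t|\le\eta$ and $\|y\|\le\eta$. The waveforms at two such points differ by at most $2\lambda|t-t'|+\|y-y'\|$. A box of length $\epsilon/(4\lambda)$ in $t$ and side $\epsilon/2$ in $y$ thus holds at most one point of $T$. The block holds at most
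\begin{equation*}
C(1+\eta\lambda\rho)(1+\eta\rho)^{d-1}\le C\eta^d\lambda\rho^d
\end{equation*}
points of $T$, and all the degenerate blocks together hold at most $C\lambda G$.

On any other block, $|f(\theta)-f(\theta')|\ge\frac\lambda2\|\theta-\theta'\|$. Fix a cell, and consider the points of $T$ in this block whose waveforms are within $\epsilon/\lambda$ of the cell's image. These waveforms are within $3\epsilon/\lambda$ of each other, so their parameters are within $6\epsilon/\lambda^2$. The parameters are also more than $\epsilon$ apart, so there are at most $C\lambda^{-2d}$ of them. Summing over blocks and cells, the sum of $\Gamma(h_i,\epsilon/\lambda)$ over the points of $T$ in non-degenerate blocks is at most $CG\lambda^{-2d-d/\gamma}=CGm^{1-\omega}$. At most $CGm^{-\omega}$ terms of this sum can reach $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $B_i\le G$, the first term in $\mathcal L$ is at most $C\log(1+\rho^d/N)$. Put $N_*=\min(N+1,G)$. Considering the cases $G\le N+1$ and $G>N+1$ separately shows that
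\begin{equation}\label{eq:nstar}
N_*\le N_*\log(\ee G/N_*)\le CN\log(1+\rho^d/N).
\end{equation}
We split the sum of the $\ell_i$ into two parts.

\emph{Waveforms with a close neighbour.} Suppose that $h_i$ has $m\ge1$ other waveforms $h_j$ within $\epsilon$. Using $\log(1+u)\le u$ and the inequality between harmonic and arithmetic means,
\begin{equation*}
\ell_i\le\int\frac{\phi_{h_i}^2}{\sum_j\phi_{h_j}}\le\frac1{m^2}\sum_j\int\frac{\phi_{h_i}^2}{\phi_{h_j}}=\frac1{m^2}\sum_j\ee^{\rho^2|h_i-h_j|^2}\le\frac{\ee}m .
\end{equation*}
Here $m$ is at least half the number of points in the cell of $\theta_i$. Each occupied cell therefore contributes at most $2\ee$, and the total is at most $2\ee N_*$.

\emph{Isolated waveforms.} Let $T$ be the set of remaining indices. Each $i\in T$ is alone in its cell, so $|T|\le N_*$, $\delta_i>2^{-J}$ and $\delta_i>\epsilon$. For any $a$ in the bank built without $h_i$, Jensen's inequality gives
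\begin{equation}\label{eq:iso}
\ell_i\le\E_{x\sim\phi_{h_i}}\log\Big(1+\frac{\phi_{h_i}}{wq_a}\Big)\le\KL(\phi_{h_i}\|q_a)+\log(1+1/w).
\end{equation}
Replace each $h_{i_r}$ in (\ref{eq:rep}) by a bank member $b_r$ within $\epsilon$ of it, and take $a=b_1$. Then
\begin{equation*}
h_i=a+\sum_r\alpha_r(b_r-a)+\zeta,\qquad|\zeta|\le C(\delta_i^s+\epsilon),
\end{equation*}
where we drop any terms with $b_r=a$. Each $b_r$ is within $2\delta_i$ of $h_i$, hence within $4\delta_i$ of $a$, and its rank is at most $\Gamma(h_i,6\delta_i)$. Lemma~\ref{lem:cost} now gives
\begin{equation*}
\ell_i\le C\big[1+\log X_i+\psi(\rho^2\delta_i^{2s})\big],\qquad X_i=\max\{\Gamma(h_i,6\delta_i),(6\rho\delta_i)^{1/\omega}\}.
\end{equation*}

If $X_i\ge m\ge1$, then either $6\delta_i\ge m^\omega\epsilon$ or $\Gamma(h_i,m^\omega\epsilon)\ge m$. By (\ref{eq:pack}) the first case occurs for at most $CGm^{-\omega d}$ indices, and Lemma~\ref{lem:crowd} bounds the second. Hence
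\begin{equation*}
\sum_{i\in T}\log X_i\le\int_0^\infty\min(N_*,CG\ee^{-\omega u})\,du\le CN_*\log(\ee G/N_*).
\end{equation*}

Finally, $\delta_i^{-d}<\rho^d$. If $\delta_i^{-d}\le N$, taking $M=\delta_i^{-d}$ in (\ref{eq:rate}) gives $\psi(\rho^2\delta_i^{2s})\le NA\delta_i^d$. Otherwise $M=N$ is allowed and gives $\psi(\rho^2\delta_i^{2s})\le A$. By (\ref{eq:pack}),
\begin{equation}\label{eq:psisum}
\sum_{i:\,\delta_i>2^{-J}}\psi(\rho^2\delta_i^{2s})\le CNA .
\end{equation}
Together with (\ref{eq:nstar}), these bounds give $\mathcal L\le CR$. Lemma~\ref{lem:loo} completes the proof.
\end{proof}

\subsection{Limits of any emulator}

The lower bound rests on populations with rare waveforms that the catalogue may miss.

\begin{lemma}\label{lem:unseen}
Let $M\le N$ be a positive integer. Let $P$ put mass $1/(2N)$ on each of $M$ independent random waveforms $g_1,\dots,g_M$, and the rest on a fixed waveform. Suppose there are events $E(g)$ such that, for each $m$,
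\begin{equation*}
\Pr\{\rho g_m+z\in E(g_m)\}\ge\tfrac12,\qquad\sup_x\Pr\{x\in E(g_m)\}\le u .
\end{equation*}
Then the risk of any emulator, averaged over $P$, is at least $\frac{M}{8N}\log\frac1{8\ee Nu}$. This holds even if the emulator is told which atom gave each catalogue entry.
\end{lemma}

\begin{proof}
Each atom is absent from the catalogue with probability $(1-1/(2N))^N\ge1/2$. Given which atoms are absent, their values are independent of $Q$. Let $E$ be the union of $E(g_m)$ over the absent atoms. Then $\E\,p(E)\ge M/(8N)$ and $\E\,q(E)\le Mu$. Apply (\ref{eq:dv}) with $\ee^t=1/(8Nu)$. If this makes $t$ negative, the claim is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $R_*$ be the minimax risk. In each construction below, $\theta_i$ reveals no more than the label and waveform of its atom.

\emph{Step 1: $R_*\ge c\min(1,\rho^d/N)$.} Take $f(\theta)=\theta/\sqrt d$ in the first $d$ coordinates. If $\rho\ge8d$, put atoms on a regular grid spanning the cube, with $K=\lfloor\rho/(4d)\rfloor^d$ points. The points $\rho h$ are at least $4\sqrt d$ apart, so by Markov's inequality the atom nearest to the data is the true one with probability at least $3/4$. For any two weight vectors $\pi,\pi'$, applying this decoder gives $\|p_\pi-p_{\pi'}\|_1\ge\frac12\|\pi-\pi'\|_1$. If $\rho<8d$, use $K=2$ atoms at opposite corners. The same inequality then holds with a smaller constant, since $\rho\ge1$. In both cases $K\ge c\rho^d$.

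Given $q$, let $\hat\pi$ minimise $\|p_{\hat\pi}-q\|_1$. Then $\|\hat\pi-\pi\|_1\le C\|p_\pi-q\|_1$. It is classical that every estimator of a distribution on $K\ge2$ symbols from $N$ draws has worst-case mean $\ell_1$ error at least $c\min(1,\sqrt{K/N})$; see, e.g., \cite{han}. Pinsker's and Jensen's inequalities give the claim.

\emph{Step 2: $R_*\ge c\log(1+\rho^d/N)$.} Keep the same $f$, and apply Lemma~\ref{lem:unseen} with $M=N$ atoms at independent uniform parameters. Let $E(g)$ be the event that $x$ is within $\sqrt{2d}$ of $\rho g$ in the first $d$ coordinates. Then $u\le C\rho^{-d}$, so $R_*\ge\frac18\log[\rho^d/(CN)]$. Combine this with Step 1.

\emph{Step 3: $R_*\ge cA$.} By Step 2 we may assume $A>C_1\log(1+\rho^d/N)$, where $C_1\ge2$ is a large constant chosen below. By (\ref{eq:small}) this forces $\rho^d>N$. Let $M$ attain the maximum in (\ref{eq:rate}), and put $\psi_*=\psi(\rho^2M^{-2s/d})$. Then
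\begin{equation*}
\psi_*\ge C_1\frac NM\log(1+\rho^d/N)\ge1,
\end{equation*}
so $\rho^d\ge M^s$. If $M\le N^{(s+1)/(2s)}$, then $N/M\ge N^{(s-1)/(2s)}$. Otherwise $\rho^d/N\ge N^{(s-1)/2}$. In either case $\psi_*\ge cC_1\log(2N)$, with $c$ independent of $C_1$.

Choose $\lfloor M\rfloor$ disjoint cubes of side $\eta=1/\lceil M^{1/d}\rceil$. In the $m$th, place a rescaled copy $\chi_m$ of a fixed smooth bump that equals 1 at the centre and vanishes near the boundary. There is $c_0=c_0(d,s)$ such that $f=\sum_mg_m\chi_m$ meets the assumptions of Section~\ref{sec:data} whenever all $|g_m|\le c_0\eta^s$. Put the atoms at the centres, and the remaining mass at a corner, where $f=0$.

Define $t$ by $8nt=c_0^2\rho^2\eta^{2s}$. Draw each $\rho g_m$ from $\mathcal N(0,tI_n)$ conditioned on $|\rho g_m|^2\le8nt$, an event of probability at least $7/8$. Put $Y=\psi(nt)$, so that $Y\ge c\psi_*$. Let $p_t$ be the density of $\mathcal N(0,(1+t)I_n)$, and set
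\begin{equation*}
E(g)=\{x:\phi_g(x)\ge\ee^{Y/4}p_t(x)\}.
\end{equation*}
Without the conditioning, at $x=\rho g+z$,
\begin{equation*}
\log\frac{\phi_g(x)}{p_t(x)}=\frac Y2+\frac{|x|^2}{2(1+t)}-\frac{|z|^2}2
\end{equation*}
has mean $Y/2$ and variance $nt/(1+t)\le Y$. For $Y\ge64$, Chebyshev's inequality gives $\Pr\{x\notin E(g)\}\le1/4$. For fixed $x$, the mean of $\phi_g(x)$ is $p_t(x)$, so Markov's inequality gives $\Pr\{x\in E(g)\}\le\ee^{-Y/4}$. Conditioning multiplies both bounds by at most $8/7$. Lemma~\ref{lem:unseen} now yields
\begin{equation}\label{eq:low}
R_*\ge\frac{\lfloor M\rfloor}{8N}\Big(\frac Y4-\log(16\ee N)\Big).
\end{equation}
For large enough $C_1$, we have $Y\ge64$ and the right side is at least $cM\psi_*/N=cA$.
\end{proof}

\subsection{Prompt convection}\label{sec:convection}

Prompt convection adds a stochastic component some milliseconds after bounce \cite{dimmelmeier}, which a smooth $f$ does not describe. The same emulator remains optimal in its presence, up to an additive logarithm.

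\begin{proposition}
Enlarge $\mathcal P$ to the laws of $f(\theta)+\chi$, where $|\chi|\le\tau\le1$ and $(\theta,\chi)$ has any joint distribution. The emulator (\ref{eq:Q}) has risk at most
\begin{equation*}
C\big[A+\psi(\rho^2\tau^2)+\log(2N\rho)\big].
\end{equation*}
Every emulator has worst-case risk at least $c[A+\psi(\rho^2\tau^2)]-C\log(2N)$.
\end{proposition}

\begin{proof}
Apply (\ref{eq:iso}) and Lemma~\ref{lem:cost} to every index. The remainder is now at most $C(\delta_i^s+\tau+\epsilon)$. Bound all ranks by $N$, and take $\Delta=4$. This gives
\begin{equation*}
\ell_i\le C\big[\log(2N\rho)+\psi(\rho^2\delta_i^{2s})+\psi(\rho^2\tau^2)\big].
\end{equation*}
Indices with $\delta_i=2^{-J}$ have $\psi(\rho^2\delta_i^{2s})\le1$, and (\ref{eq:psisum}) bounds the rest. Lemma~\ref{lem:loo} and $B_i\le N$ give the upper bound.

For the lower bound, Theorem~\ref{thm:main}(b) supplies the term $A$. For the other term, repeat the derivation of (\ref{eq:low}) with $f=0$, $M=N$, atoms $\chi=g_m$ and $8nt=\rho^2\tau^2$. Here $\psi(\rho^2\tau^2)\le8Y$, so the case $Y<64$ is covered by enlarging $C$.
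\end{proof}

\section{Uses and future research}\label{sec:end}

The emulator can supply injections and training data, or serve as the waveform prior in a Bayesian search. If it is built for amplitude $\rho$, its bound also holds for all fainter signals. This is because data at a lower amplitude can be produced from $x$ by rescaling and adding noise, which cannot increase $\KL$.

Theorem~\ref{thm:main}(b) also bears on the next steps proposed in \cite{ee}, which include conditional GANs, recurrent networks, transformers and variational autoencoders. Over the class $\mathcal P$, none of these can improve on the rate $R$, even with the physical parameters as inputs. They could still improve the constant, or exploit extra structure such as a smooth parameter density.

Our analysis has limitations. It assumes Gaussian noise and a known bounce time, and it treats the simulations as correct. The optimality is a worst-case statement, and the constants are large and not optimised. We have not run the emulator on the Richers catalogue, so we do not claim a measured gain in Bayes factor over the DCGAN at $N=1684$. The quantity $\mathcal L$ of Lemma~\ref{lem:loo} involves no unknown constants and can be estimated from a catalogue by Monte Carlo. Doing so is the natural next step.

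\end{document}
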